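\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Finite rank and rationality without the UCT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Universal Coefficient Theorem (UCT) implies strong finiteness properties for the pairing between $K$-theory and $K$-homology. We prove some of these without the UCT, and without decomposing the $C^*$-algebra into pieces that satisfy it.

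We show that if a separable $C^*$-algebra has a Spanier--Whitehead dual in $KK$-theory, then its index pairing has finite rank. More generally, the pairings defined by the powers of any trace class endomorphism have rational generating functions with a common denominator. The same method shows that the ground state degeneracies of any gapped, frustration-free, translation-invariant quantum spin chain satisfy a linear recurrence. Equivalently, a finitely presented graded algebra whose relations have a spectral gap has rational Hilbert series.

The proofs use one observation: compression by an almost commuting idempotent defines a compact operator on a Banach algebra of noncommutative analytic functions. We do not settle whether all nuclear $C^*$-algebras satisfy the UCT.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a method for proving finiteness theorems in operator $K$-theory that does not pass through the Universal Coefficient Theorem. We apply it to $C^*$-algebras with $K$-duality and to gapped spin chains.

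In this introduction, $A$, $B$ and $D$ are separable $C^*$-algebras.

\subsection{The Universal Coefficient Theorem}

A $C^*$-algebra satisfies the \emph{Universal Coefficient Theorem} (UCT) of Rosenberg and Schochet \cite{RS} exactly when it is $KK$-equivalent to a commutative one. Skandalis \cite{Sk} found exact $C^*$-algebras for which this fails. Whether it can fail for a nuclear $C^*$-algebra is open; see \cite[Problem II]{STW}.

The main sufficient conditions all supply a way of building the algebra from commutative or finite-dimensional pieces. This is true of the bootstrap class \cite{RS}, and of the results of Tu \cite{Tu} and Barlak and Li \cite{BL} on amenable groupoids and Cartan subalgebras. It is also true of the theorem of Willett and Yu \cite{WY}, which derives the UCT from local decompositions into two subalgebras with a well-behaved intersection. Willett and Yu further show that the nuclear UCT problem is equivalent to the existence of such decompositions for Kirchberg algebras with zero $K$-theory. It is natural to ask what can be proved when no decomposition is available.

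Here is a concrete test. If $A$ satisfies the UCT, then the K\"unneth formula \cite{RS} writes any $\zeta\in K_0(A\otimes B)$, rationally, as a finite sum of external products. Hence the integer-valued bilinear form
\begin{equation}\label{form}
K^0(A)\times K^0(B)\to\Z,\qquad (z,z')\mapsto\langle\zeta,z\times z'\rangle
\end{equation}
has finite rank. This is false for general $C^*$-algebras (see Subsection \ref{kazhdan}), and we do not know if it holds for all nuclear ones. Our theorems establish finiteness of this kind in situations that have some self-similarity.

\subsection{Duality and the main theorem}

\begin{definition}\label{tc def}
An element $T\in KK(A,A)$ is \emph{trace class} if there are $D$, $\xi\in KK(\C,D\otimes A)$ and $\eta\in KK(A\otimes D,\C)$ such that
$$
T=(1_A\otimes\xi)\otimes_{A\otimes D\otimes A}(\eta\otimes 1_A).
$$
The \emph{numerical $K$-theory} $N_i(A)$ is the quotient of $K_i(A)$ by the subgroup of classes that pair to zero with all of $K^i(A)$.
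\end{definition}

Every element of $KK(A,A)$ acts on $N_i(A)$. If $A$ satisfies the UCT, a trace class element acts with finite rank. Our main theorem recovers much of this with no hypothesis on $A$.

\begin{theorem}\label{main}
Let $A$ be a separable $C^*$-algebra, let $T\in KK(A,A)$ be trace class, and let $i\in\{0,1\}$.
\begin{enumerate}[(i)]
\item There is $Q\in\Z[t]$ with $Q(0)=1$ such that
$$
Q(t)\sum_{n=0}^\infty\langle T^nx,z\rangle t^n
$$
is a polynomial for every $x\in K_i(A)$ and every $z\in K^i(A)$.
\item For each $\lambda\neq0$, the $\lambda$-eigenspace of $T$ on $N_i(A)\otimes\C$ is finite-dimensional.
\end{enumerate}
\end{theorem}

Recall that $D$ is a \emph{Spanier--Whitehead dual} of $A$ if $\xi$ and $\eta$ can be chosen so that the product in Definition \ref{tc def} is $1_A$, and the analogous product in $KK(D,D)$ is $1_D$. Poincar\'e duality algebras are the basic examples. An algebra with a dual has finitely generated $K$-theory \emph{provided it satisfies the UCT}; see the work of Kaminker, Putnam and Whittaker \cite{KPW} and Kaminker and Schochet \cite{KS}. We remove the proviso for numerical $K$-theory.

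\begin{corollary}\label{dual cor}
Let $A$ be a separable $C^*$-algebra with a Spanier--Whitehead dual.
\begin{enumerate}[(i)]
\item The groups $N_0(A)$ and $N_1(A)$ are finitely generated and free.
\item There are $m\geq1$ and $x_1,\dots,x_k\in K_0(A)$ with the following property. For every $B$ and $\zeta\in K_0(A\otimes B)$ there are $b_1,\dots,b_k\in K_0(B)$ such that $m\zeta$ and $\sum_j x_j\times b_j$ define the same form \eqref{form}.
\end{enumerate}
\end{corollary}

\subsection{Gapped spin chains and Hilbert series}

Our second theorem is about finite matrices. Let $V$ be a finite-dimensional Hilbert space, and let $h\in\End(V^{\otimes r})$ be positive. Write $h_j$ for a copy of $h$ acting on the tensor factors $j,\dots,j+r-1$, and set
$$
H_n:=\sum_{j=1}^{n-r+1}h_j\in\End(V^{\otimes n}),\qquad Z_n:=\dim\ker H_n .
$$
When all $Z_n$ are nonzero, $(H_n)$ is called a frustration-free spin chain, and $Z_n$ is its ground state degeneracy. We call $h$ \emph{gapped} if there is $\gamma>0$ such that no $H_n$ has an eigenvalue in $(0,\gamma)$.

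\begin{theorem}\label{chain the}
If $h$ is gapped, then $\sum_nZ_nt^n$ is a rational function.
\end{theorem}

\begin{corollary}\label{growth cor}
If $h$ is gapped, then $\lambda:=\lim Z_n^{1/n}$ is an algebraic integer, and all its Galois conjugates have modulus at most $\lambda$. If $\lambda\leq1$, then $Z_n$ is bounded by a polynomial in $n$.
\end{corollary}

The link with the UCT is explained in Subsection \ref{edge}. A gapped chain has a nuclear ``edge algebra'', and the matrix $(Z_{k+l})_{k,l}$ is an instance of the form \eqref{form}. So Theorem \ref{chain the} would follow from a positive answer to the UCT problem. We do not know if these edge algebras satisfy the UCT.

If $h$ is diagonal, then $Z_n$ counts the words that avoid finitely many patterns, and rationality is classical. If the $h_j$ commute, it follows from the structure theory of Bravyi and Vyalyi \cite{BV}. In general, the theory of gapped chains, such as Hastings's area law \cite{Ha}, provides approximate finite-dimensional descriptions. The degeneracy is usually exponentially large, and such approximations do not determine it exactly.

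There is also an algebraic reading. Let $R\subseteq V^{\otimes r}$ be the range of $h$. Then $\sum Z_nt^n$ is the Hilbert series of the quotient of the tensor algebra of $V$ by the ideal generated by $R$. Apart from finitely many terms, the Hilbert series of any finitely presented connected graded complex algebra generated in degree one is of this form. Govorov conjectured that such series are rational, but Shearer \cite{Sh} and Anick \cite{An} found counterexamples. Thus some hypothesis is needed in Theorem \ref{chain the}. Polishchuk and Positselski \cite[Chapter 7]{PP} conjectured rationality for Koszul algebras, and proved meromorphic continuation to the disc of radius $2/\dim V$. Theorem \ref{chain the} confirms their conjecture for algebras that are gapped with respect to some inner product on $V$.

\subsection{Strategy for the proofs}

The cycles in the controlled $KK$-theory of \cite{WY} are projections that almost commute with a fixed finite set. We start from the same kind of object. Let $w$ be a fixed tuple of matrices, and let $P$ be an idempotent that almost commutes with a multiple of $w$. The compression of $w$ by $P$ is then a direct summand of a small perturbation $w+\delta$.

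Now let $f$ be a noncommutative analytic function. Its value on the compression is $Pf(w+\delta)$, and this can be computed from the Taylor series of $f$ at the \emph{fixed} point $w$. Each Taylor coefficient depends on only finitely many linear functionals of $f$. The remainder is geometrically small, uniformly in the size of $P$. Hence ``compose with compression'' is a compact operator $L$.

In both applications we arrange that compression maps a suitable domain to itself, so that $L$ can be iterated. The integers of interest then have the form $\tau(L^nf)$. Their generating function is meromorphic on $\C$, and a theorem of Borel \cite{Bo} makes it rational. The finite rank statements follow because nonzero eigenvalues of compact operators have finite multiplicity.

Several of these ideas have well-known ancestors. Finiteness from compact restriction maps is due to Cartan and Serre \cite{CS}. Compact transfer operators on spaces of analytic functions are due to Ruelle \cite{Ru}. Rationality from integrality and meromorphy is the pattern of Dwork's proof \cite{Dw}. Taylor expansion at a matrix point is developed in \cite{KVV}. What we believe to be new is the compactness statement for almost commuting compressions (Proposition \ref{compact}), and its two applications.

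\begin{remark}
These results fall well short of the UCT. They bound the rank of the index pairing, but do not construct $K$-theory classes, and Theorem \ref{main} is vacuous if $K_*(A)=0$. They also need a self-map. The approximations of a general nuclear $C^*$-algebra use matrices of unbounded size, and we do not see how to iterate in that setting.
\end{remark}

\subsection{Notation and conventions}

Tensor products of $C^*$-algebras are minimal. Projections are self-adjoint, but idempotents need not be. We write $\End(H)$ for the operators on a finite-dimensional Hilbert space $H$, and $\Tr$ for the unnormalized trace. We write $a\approx_\epsilon b$ if $\|a-b\|\leq\epsilon$, and say that $a$ is \emph{$\epsilon$-near a projection} if $a\approx_\epsilon e$ for some projection $e$. Identity operators on extra tensor factors are usually omitted. Throughout,
$$
\beta:=1/1000 .
$$

\subsection{Outline of the paper}

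Section \ref{tech sec} records estimates for almost projections. Section \ref{transfer sec} proves the compactness result and the rationality criterion. Section \ref{kk sec} constructs a compact transfer operator from a trace class endomorphism, and Section \ref{chain sec} constructs one from a gapped chain. Section \ref{main sec} proves the results stated above. Appendix \ref{app} discusses edge algebras and property (T).

\section{Almost projections}\label{tech sec}

This section collects some standard estimates, with constants.

Let $a$ be an element of a unital Banach algebra with $\|a^2-a\|<1/4$. We have
$$
(z-a)(z-1+a)=z(z-1)-(a^2-a),
$$
and $|z(z-1)|\geq1/4$ when $|z-1|=1/2$. So we may define an idempotent
$$
\chi(a):=\frac1{2\pi i}\int_{|z-1|=1/2}(z-a)^{-1}\,dz .
$$
This construction commutes with bounded unital homomorphisms.

\begin{lemma}\label{riesz}
Let $a,b$ be elements of a unital $C^*$-algebra.
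\begin{enumerate}[(i)]
\item If $a\approx_\epsilon e$ for a projection $e$ and $\epsilon\leq1/20$, then $\|a^2-a\|\leq3\epsilon$, $\chi(a)\approx_{3\epsilon}e$, and $\|[\chi(a),b]\|\leq3\|[a,b]\|$.
\item If $a$ is self-adjoint and $\|a^2-a\|\leq\epsilon<1/4$, then $\chi(a)$ is a projection and $a\approx_{2\epsilon}\chi(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $a^2-a=(a-e)a+(e-1)(a-e)$. On the contour we have $\|(z-e)^{-1}\|\leq2$, and so $\|(z-a)^{-1}\|\leq20/9$. Now integrate the identities
\begin{align*}
(z-a)^{-1}-(z-e)^{-1}&=(z-a)^{-1}(a-e)(z-e)^{-1},\\
[(z-a)^{-1},b]&=(z-a)^{-1}[a,b](z-a)^{-1}.
\end{align*}
Part (ii) holds because every real number is at distance at least $1/2$ from one of $0$ and $1$.
\end{proof}

Let $A$ be a unital $C^*$-algebra, and let $P\in\End(H)$ be an idempotent with range $H'$. The \emph{compression} of $w\in\End(H)\otimes A$ by $P$ is the element of $\End(H')\otimes A$ obtained by restricting $Pw$ to $H'$. Here $H'$ has the inner product inherited from $H$. The compression has norm at most $\|P\|\|w\|$.

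\begin{lemma}\label{compress}
If $e\in\End(H)\otimes A$ is a projection and $\|[P,e]\|\leq\kappa<1/2$, then the compression of $e$ by $P$ is $2\kappa$-near a projection in $\End(H')\otimes A$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $H'$. As $P\Pi=\Pi$, the element $c:=(e-Pe)\Pi$ equals $[e,P]\Pi$, and so has norm at most $\kappa$. We have $\Pi e\Pi-Pe\Pi=\Pi c$ and $(1-\Pi)e\Pi=(1-\Pi)c$. The second identity gives $\|(\Pi e\Pi)^2-\Pi e\Pi\|\leq\kappa^2$. By Lemma \ref{riesz}, the compression is $(\kappa+2\kappa^2)$-near a projection.
\end{proof}

\section{Transfer operators}\label{transfer sec}

This section contains the analytic part of the argument. It does not involve $K$-theory.

\subsection{Compactness}

Fix a unital $C^*$-algebra $A$, and a subspace $S\subseteq A$ with finite basis $s_1,\dots,s_k$. A \emph{point} is an element
$$
y=\sum_iy_i\otimes s_i\in\End(H_y)\otimes S,
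$$
where $H_y$ is a finite-dimensional Hilbert space, possibly zero. Points are normed in $\End(H_y)\otimes A$, and are considered up to unitary equivalence. For $f$ in the free algebra $F:=\C\langle Y_1,\dots,Y_k\rangle$, put $f(y):=f(y_1,\dots,y_k)\in\End(H_y)$.

\begin{definition}
Let $U$ be a bounded set of points. Define $\OO(U)$ to be the closure of the image of $F$ in $\prod_{y\in U}\End(H_y)$, with the supremum norm. For $y\in U$, define a bounded functional on $\OO(U)$ by $\tau_y(f):=\Tr f(y)$. The \emph{generic point} is $Y:=\sum_iY_i\otimes s_i\in\OO(U)\otimes S$.
\end{definition}

Thus $\OO(U)$ is a Banach algebra, in general not self-adjoint. For a finite-dimensional Hilbert space $E$, we give $\OO(U)\otimes\End(E)$ the norm it inherits from $\prod_y\End(H_y\otimes E)$. Suppose every value of $a\in\OO(U)\otimes\End(E)$ is $(1/20)$-near a projection. Then Lemma \ref{riesz} shows that $\chi(a)$ is defined in $\OO(U)\otimes\End(E)$, and it has values $\chi(a(y))$.

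\begin{proposition}\label{compact}
Let $U$ be a bounded set of points, let $w\in\End(E)\otimes S$ be a point, and let $P\in\OO(U)\otimes\End(E)$ be an idempotent with $\|P\|\leq2$. For $y\in U$, let $\Phi(y)$ be the compression of $1_{H_y}\otimes w$ by $P(y)$. Assume that there is $\nu>0$ such that:
\begin{enumerate}[(a)]
\item $\Phi(y)\in U$ for all $y\in U$;
\item for every $H$, every point of $\End(H\otimes E)\otimes S$ within $\nu$ of $1_H\otimes w$ is in $U$;
\item $\|[P(y),1_{H_y}\otimes w]\|\leq\nu/8$ for all $y\in U$.
\end{enumerate}
Then there is a compact operator $L$ on $\OO(U)$ such that $\tau_y\circ L=\tau_{\Phi(y)}$ for all $y\in U$.
\end{proposition}

\begin{proof}
Write $\mathcal M:=\OO(U)\otimes\End(E)$, and view the coordinates $w_i$ of $w$ as elements of $\mathcal M$. Define
$$
\delta_i:=-[P,[P,w_i]]=-Pw_i(1-P)-(1-P)w_iP\in\mathcal M .
$$
By (c), the point $\delta(y):=\sum_i\delta_i(y)\otimes s_i$ has norm at most $\nu/2$ for every $y\in U$. The element $w_i+\delta_i$ commutes with $P$, and $P(w_i+\delta_i)=Pw_iP$. For $f\in F$, set
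$$
\rho(f):=P\,f(w+\delta)\in\mathcal M .
$$
Then $\rho(f)(y)$ acts as $f(\Phi(y))$ on the range of $P(y)$, and as zero on its kernel. By (a),
\begin{equation}\label{trace eq}
\Tr\big(\rho(f)(y)\big)=\tau_{\Phi(y)}(f).
\end{equation}

Introduce a complex variable $z$, and expand
$$
f(w+z\delta)=\sum_{m\geq0}z^m\rho_m(f),\qquad \rho_m(f)\in\mathcal M .
$$
For each $f\in F$ this is a finite sum. The map $\rho_m$ is linear, and takes values in the span of the products
$$
b_0\delta_{i_1}b_1\delta_{i_2}\cdots\delta_{i_m}b_m,\qquad b_j\in\End(E).
$$
This span is finite-dimensional, so $\rho_m$ has finite rank.

If $|z|\leq2$ and $y\in U$, then $1\otimes w+z\delta(y)$ is in $U$ by (b). Hence $\|f(w+z\delta)\|\leq\|f\|_{\OO(U)}$ for $|z|\leq2$. Cauchy's estimate gives
$$
\|\rho_m(f)\|\leq2^{-m}\|f\|_{\OO(U)} .
$$
So each $\rho_m$ induces a finite rank operator $\OO(U)\to\mathcal M$ of norm at most $2^{-m}$. It follows that $\rho=P\sum_m\rho_m$ induces a compact operator $\OO(U)\to\mathcal M$. Put $L:=(\id\otimes\Tr)\circ\rho$. The required identity is \eqref{trace eq}, extended by continuity.
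\end{proof}

\subsection{Rationality}

We use two classical theorems about a power series $g\in\Z[[t]]$. Borel \cite{Bo} proved that if $g$ is meromorphic on a disc about $0$ of radius greater than one, then $g$ is rational. Fatou \cite{Fa} proved that if $g$ is rational, then $g=G/G'$ for coprime $G,G'\in\Z[t]$ with $G'(0)=1$.

\begin{lemma}\label{borel}
Let $L$ be a compact operator on a complex Banach space $\OO$. There is $Q\in\Z[t]$ with $Q(0)=1$ and the following property. If $f\in\OO$ and $\tau\in\OO^*$ satisfy $\tau(L^nf)\in\Z$ for all $n\geq0$, then $Q(t)\sum_n\tau(L^nf)t^n$ is a polynomial.
\end{lemma}

\begin{proof}
By Riesz--Schauder theory, $(1-tL)^{-1}$ is meromorphic on $\C$. Its poles are the points $1/\lambda$ for nonzero eigenvalues $\lambda$ of $L$. Let $o(\lambda)$ be the order of the pole at $1/\lambda$.

Only finitely many eigenvalues satisfy $|\lambda|\geq1$. For each of these that is an algebraic integer, let $Q_\lambda\in\Z[t]$ be the irreducible polynomial with $Q_\lambda(1/\lambda)=0$ and $Q_\lambda(0)=1$. Put $Q:=\prod_\lambda Q_\lambda^{o(\lambda)}$.

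Given $f$ and $\tau$, the series $g:=\sum_n\tau(L^nf)t^n=\tau((1-tL)^{-1}f)$ is meromorphic on $\C$. So $g=G/G'$ as in the theorems of Borel and Fatou. Let $G_0$ be an irreducible factor of $G'$, normalized so that $G_0(0)=1$, and let $j$ be its multiplicity. The reciprocals of the roots of $G_0$ are algebraic integers whose product is a nonzero integer. So one of them, say $\lambda$, has $|\lambda|\geq1$. As $g$ has a pole of order $j$ at $1/\lambda$, this $\lambda$ is an eigenvalue of $L$, and $j\leq o(\lambda)$. Since $G_0=Q_\lambda$, we conclude that $G'$ divides $Q$.
\end{proof}

\section{The transfer operator of a trace class morphism}\label{kk sec}

In this section we realize a trace class endomorphism as a difference of two compressions, so that Proposition \ref{compact} applies.

\subsection{$K$-homology and almost multiplicative maps}

We need some facts about quasidiagonal $C^*$-algebras; see \cite{Vo} and \cite[Chapter 7]{BO}. Suspensions are quasidiagonal. Quasidiagonality passes to unitizations, finite direct sums and minimal tensor products. Finally, suppose $B$ is separable, unital and quasidiagonal, and $\pi$ is a faithful unital representation on $\ell^2$ whose image contains no nonzero compact operator. Then there are finite rank projections that increase strongly to $1$ and asymptotically commute with $\pi(B)$.

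An \emph{approximate representation} of $B$ is a sequence of completely positive contractions $\sigma_n:B\to\End(E_n)$ such that $\|\sigma_n(bb')-\sigma_n(b)\sigma_n(b')\|\to0$ for all $b,b'\in B$. The next lemma is well known; compare Dadarlat \cite{Da}.

\begin{lemma}\label{qd lem}
Let $B$ be separable, unital and quasidiagonal, and let $z\in K^0(B)$. There are approximate representations $(\sigma_n^+)$ and $(\sigma_n^-)$ of $B$ with the following property. For every separable unital $C^*$-algebra $C$ and every projection $p\in C\otimes B$, the equality
$$
(1_C\otimes z)_*[p]=\big[\chi\big((\id\otimes\sigma_n^+)(p)\big)\big]-\big[\chi\big((\id\otimes\sigma_n^-)(p)\big)\big]
$$
holds in $K_0(C)$ for all large $n$.
\end{lemma}

We say that such a pair $(\sigma_n^\pm)$ \emph{represents} $z$.

\begin{proof}
Represent $z$ by a Cuntz pair, that is, by $*$-homomorphisms $\pi^\pm:B\to\mathcal B(\ell^2)$ with compact difference. Add the same faithful unital representation of infinite multiplicity to both. Then $\pi^+$ is the direct sum of a zero representation and a representation as above. So there are finite rank projections $e_n\to1$ that asymptotically commute with $\pi^+(B)$, and hence also with $\pi^-(B)$. Put $\sigma_n^\pm:=e_n\pi^\pm(\cdot)e_n$.

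Let $p^\pm:=(\id\otimes\pi^\pm)(p)$. The class $(1_C\otimes z)_*[p]$ is the difference class of the pair $(p^+,p^-)$, whose entries agree modulo $C\otimes\K$. We have $\|[e_n,p^\pm]\|\to0$ and $\|(1-e_n)(p^+-p^-)\|\to0$. For large $n$, define
$$
q_n^\pm:=\chi(e_np^\pm e_n),\qquad q_n:=\chi\big((1-e_n)p^+(1-e_n)\big).
$$
The pairs of projections $(q_n^++q_n,\,q_n^-+q_n)$ also have entries that agree modulo $C\otimes\K$, and they converge in norm to $(p^+,p^-)$. So for large $n$ they have the same difference class as $(p^+,p^-)$, and this class is $[q_n^+]-[q_n^-]$.
\end{proof}

\subsection{Construction of the operator}

\begin{proposition}\label{kk prop}
Let $A$ be separable, unital and quasidiagonal, and let $T\in KK(A,A)$ be trace class. Then there are a Banach space $\OO$, a compact operator $L$ on $\OO$, and elements $f_z\in\OO$ for $z\in K^0(A)$, with the following property. For every $x$ in the image of $T:K_0(A)\to K_0(A)$, there is $\tau\in\OO^*$ such that
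$$
\tau(L^mf_z)=\langle T^mx,z\rangle\quad\text{for all }m\geq0\text{ and }z\in K^0(A).
$$
\end{proposition}

\begin{proof}
\emph{Step 1: normalizing the data.} Let $D$, $\xi$ and $\eta$ be as in Definition \ref{tc def}. Suppose $\phi\in KK(D',D)$ and $\xi'\in K_0(D'\otimes A)$ satisfy $(\phi\otimes1_A)_*\xi'=\xi$. Then $D'$, $\xi'$ and the pullback of $\eta$ along $1_A\otimes\phi$ define the same $T$.

By Bott periodicity, $D$ is a $KK$-retract of the unitization of $C_0(\R^2)\otimes D$. So we may assume $D$ is unital and quasidiagonal. Then $\xi=[p^+]-[p^-]$ for projections $p^\pm\in M_j(D)\otimes A$. Replace $D$ by $M_j(D)\oplus M_j(D)$, taking $\phi$ to be the difference of the two Morita equivalences. We may thus assume that $\xi=[p]$ for a single projection $p\in D\otimes A$.

Put $\alpha:=\beta/100$. Choose a self-adjoint element $p_0=\sum_id_i\otimes s_i$ of the algebraic tensor product with $p_0\approx_\alpha p$ and with the $s_i$ linearly independent. Let $S\subseteq A$ be the span of the $s_i$. Let $U$ be the set of points $y$ that are $\beta$-near a projection in $\End(H_y)\otimes A$, and put $\OO:=\OO(U)$. The coordinates $y_i$ of points of $U$ are uniformly bounded.

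We make two observations.
\begin{enumerate}[(1)]
\item If $(\theta'_n)$ is an approximate representation of $D$, then for large $n$ the self-adjoint point $(\theta_n'\otimes\id)(p_0)$ is $2\alpha$-near a projection.
\item If $(\theta_n)$ is an approximate representation of $A$, then for large $n$ the operator $(\id\otimes\theta_n)(y)$ is $9\beta$-near a projection for all $y\in U$ simultaneously.
\end{enumerate}
The first is clear. For the second, let $y'=(y+y^*)/2$. Then $y'\approx_\beta y$ and $\|y'^2-y'\|\leq3\beta$. As the coordinates are uniformly bounded, for large $n$ and all $y\in U$ the self-adjoint operator $a=(\id\otimes\theta_n)(y')$ satisfies $\|a^2-a\|\leq4\beta$. Lemma \ref{riesz} now gives (2). In particular, $\chi((\id\otimes\theta_n)(Y))$ is defined in $\OO\otimes\End(E_n)$, and has norm at most $1+27\beta\leq2$.

\medskip
\emph{Step 2: the operator.} Let $(\sigma_n^\pm)$ be approximate representations of $A\otimes D$ that represent $\eta$. Fix a sign, omit it from the notation, and set
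$$
\theta_n(a):=\sigma_n(a\otimes1),\qquad\theta_n'(d):=\sigma_n(1\otimes d).
$$
These are approximate representations whose images asymptotically commute. For large $n$, define
$$
w:=(\theta_n'\otimes\id)(p_0),\qquad P:=\chi\big((\id\otimes\theta_n)(Y)\big).
$$
We check the hypotheses of Proposition \ref{compact} with $\nu=\beta/2$. By (1), $w\approx_{2\alpha}e$ for a projection $e$, which gives (b). By Lemma \ref{riesz},
$$
\|[P(y),w]\|\leq3\sum_{i,j}\|y_i\|\,\big\|[\theta_n(s_i),\theta'_n(d_j)]\big\|\,\|s_j\| .
$$
For large $n$ this is at most $\alpha$ for all $y\in U$, which gives (c). It follows that $\|[P(y),e]\|\leq9\alpha$. By Lemma \ref{compress}, $\Phi(y)$ is $(18\alpha+4\alpha)$-near a projection, which gives (a).

For all large $n$ we therefore have maps $\Phi_\pm:U\to U$ and compact operators $L_\pm$, one for each sign. The operator $L:=L_+-L_-$ is compact, and
\begin{equation}\label{L eq}
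\tau_y\circ L=\tau_{\Phi_+(y)}-\tau_{\Phi_-(y)}\qquad(y\in U).
\end{equation}

\emph{Step 3: comparison with $T$.} Let $U_0$ be the set of self-adjoint points of $U$. For $y\in U_0$ the idempotent $P(y)$ is a projection, so $\Phi_\pm$ preserves $U_0$. Each $y\in U_0$ defines a class
$$
[y]:=[\chi(y)]\in K_0(\End(H_y)\otimes A)=K_0(A),
$$
where we read $[y]=0$ if $H_y=0$. We claim that if $n$ is large enough, then
\begin{equation}\label{T eq}
T[y]=[\Phi_+(y)]-[\Phi_-(y)]\quad\text{for all }y\in U_0 .
\end{equation}

To treat all $y$ at once, let $C$ be the unital $C^*$-subalgebra of $\prod_{y\in U_0}\End(H_y)$ generated by the coordinates $Y_i$. The norm on $C\otimes A$ is the supremum of the norms at the points of $U_0$. Thus $Y$ is a self-adjoint element of $C\otimes A$, and $u:=\chi(Y)$ is a projection with $u\approx_\beta Y$.

Consider the projection $u\otimes p\in C\otimes A\otimes D\otimes A$. Applying $\eta$ to the two middle factors gives a class in $K_0(C\otimes A)$, whose evaluation at $y$ is $T[y]$. By Lemma \ref{qd lem}, for large $n$ this class is $[\chi(v_+)]-[\chi(v_-)]$, where
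$$
v_\pm:=(\id\otimes\sigma_n^\pm\otimes\id)(u\otimes p).
$$
Omit the sign again. For large $n$ we have $v\approx_\beta\chi(v)$, and
$$
v\approx_{2\beta}\sum_{i,j}Y_i\otimes\sigma_n(s_i\otimes d_j)\otimes s_j\approx_\beta(\id\otimes\theta_n)(Y)\,w\approx_{40\beta}Pw\approx_\beta PwP .
$$
The value of $PwP$ at $y$ is $\Phi(y)\oplus0$, so $PwP\approx_\beta\chi(PwP)$. The projections $\chi(v)$ and $\chi(PwP)$ are therefore at distance less than one, and have the same class. Evaluating at $y$ gives \eqref{T eq}. We now fix one sufficiently large $n$, and with it the operator $L$.

\medskip
\emph{Step 4: the pairing.} Let $z\in K^0(A)$ be represented by $(\zeta_j^\pm)$. Using (2), define
$$
f_z:=(\id\otimes\Tr)\,\chi\big((\id\otimes\zeta_j^+)(Y)\big)-(\id\otimes\Tr)\,\chi\big((\id\otimes\zeta_j^-)(Y)\big)\in\OO ,
$$
where $j$ is large. Apply Lemma \ref{qd lem} to $u\in C\otimes A$, and use that $u\approx_\beta Y$. This shows that, for large $j$, we have $\tau_y(f_z)=\langle[y],z\rangle$ for all $y\in U_0$. By induction on $m$, lines \eqref{L eq} and \eqref{T eq} then give
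$$
\tau_y(L^mf_z)=\langle T^m[y],z\rangle\quad\text{for all }y\in U_0\text{ and }m\geq0 .
$$

Finally, let $x=Tx'$ with $x'\in K_0(A)$. Then $x$ is obtained by applying the class $x'\otimes_A\eta\in K^0(D)$ to the first factor of $[p]$. By Lemma \ref{qd lem} and observation (1), we have $x=[y_+]-[y_-]$ for some $y_\pm\in U_0$. The functional $\tau:=\tau_{y_+}-\tau_{y_-}$ has the required property.
\end{proof}

\section{The transfer operator of a gapped chain}\label{chain sec}

In this section, $h\in\End(V^{\otimes r})$ is gapped. Replacing $h$ by its support projection does not change the kernels, and divides $\gamma$ by at most $\|h\|$. So we assume that $h$ is a projection.

For a finite interval $I\subseteq\Z$, let $P_I$ be the projection onto the common kernel of those $h_j$ whose support $[j,j+r-1]$ lies in $I$. Write $G_n:=\ker H_n$, which is the range of $P_{[1,n]}$.

\subsection{Overlapping intervals}

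We use the detectability lemma of Aharonov, Arad, Landau and Vazirani, in the form proved in \cite{AAV}. Let $Q_1,\dots,Q_m$ be projections, each commuting with all but at most $g$ of the others. Suppose that $\sum_jQ_j$ has no spectrum in $(0,\gamma)$. Then the product of the $1-Q_j$, in any order, has norm at most $(1+\gamma/g^2)^{-1/2}$ on the orthogonal complement of $\ker\sum_jQ_j$.

The following consequence is known; see Kastoryano and Lucia \cite{KL}.

\begin{lemma}\label{overlap}
For each $\epsilon>0$ there is $\ell\geq r$ such that $P_IP_J\approx_\epsilon P_{I\cup J}$ whenever $I$ and $J$ are intervals with $|I\cap J|\geq\ell$.
\end{lemma}

\begin{proof}
We may assume that $I=[a,b]$ and $J=[c,c']$ with $a\leq c\leq b\leq c'$. Consider only the terms $h_j$ supported in $K:=I\cup J$. For each residue class modulo $r$, form a \emph{layer} by multiplying the commuting projections $1-h_j$ with $j$ in that class. Let $\Delta$ be the product of the $r$ layers. By the detectability lemma, $\|\Delta^m-P_K\|\leq\theta^m$, where $\theta:=(1+\gamma/4r^2)^{-1/2}<1$.

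Suppose a vector is killed by all $h_j$ with $j\geq k$. A layer acts on it only through its factors with $j<k$, and the result is killed by all $h_j$ with $j\geq k+r$. Vectors in the range of $P_J$ have this property for $k=c$. Hence $\Delta^mP_J=XP_J$, where $X$ is a product of factors $1-h_j$ with $j<c+mr^2$.

If $|I\cap J|\geq mr^2+r$, all these factors are supported in $I$, and so $P_IX=P_I$. Then
$$
P_IP_J=P_I\Delta^mP_J\approx_{\theta^m}P_IP_KP_J=P_K .
$$
It remains to choose $m$ with $\theta^m\leq\epsilon$.
\end{proof}

\subsection{Construction of the operator}

Put $\epsilon:=\beta/300$, and fix $\ell$ as in Lemma \ref{overlap}. Let $W:=V^{\otimes\ell}$ and $q:=P_{[1,2\ell]}\in\End(W\otimes W)$. On a product $W_1\otimes W_2\otimes\cdots$ of copies of $W$, write $q_{12},q_{23},\dots$ for the copies of $q$ on adjacent factors. Lemma \ref{overlap} gives
\begin{equation}\label{qq}
\|[q_{12},q_{23}]\|\leq2\epsilon .
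\end{equation}

\begin{proposition}\label{chain prop}
There are a Banach space $\OO$, a compact operator $L$ on $\OO$, and $f\in\OO$ with the following property. For each $n\geq\ell$ there is $\tau\in\OO^*$ such that $\tau(L^mf)=Z_{n+2\ell m}$ for all $m\geq0$.
\end{proposition}

\begin{proof}
We use Section \ref{transfer sec} with $S=A=\End(W)$, so that a point is an operator $y$ on $H\otimes W$. Let $U$ be the set of points such that
\begin{itemize}
\item $y$ is $\beta$-near a projection, and
\item $\|[y\otimes1_W,1_H\otimes q]\|\leq\beta$ on $H\otimes W\otimes W$.
\end{itemize}
Put $\OO:=\OO(U)$ and $E:=W_1\otimes W_2$. Let $w:=q_{23}$, regarded as a point in $\End(E)\otimes\End(W_3)$. Define
$$
P_1:=\chi(Y)\in\OO\otimes\End(W_1),\qquad P:=\chi(P_1q_{12}P_1)\in\OO\otimes\End(E).
$$

We first check that $P$ is defined. Fix $y\in U$, and evaluate everything at $y$. Let $e$ be a projection with $y\approx_\beta e$. Then $P_1\approx_{3\beta}e$ by Lemma \ref{riesz}, and $\|[e,q_{12}]\|\leq3\beta$. So $P_1q_{12}P_1\approx_{7\beta}eq_{12}e$, and $eq_{12}e$ is $18\beta^2$-near a projection. Thus $P_1q_{12}P_1$ is $8\beta$-near a projection. Hence $P$ is defined, and $\|P\|\leq2$.

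Next we check the hypotheses of Proposition \ref{compact} with $\nu=\beta/4$. The idempotent $P_1$ acts on $H\otimes W_1$, so it commutes exactly with $q_{23}$. By Lemma \ref{riesz} and line \eqref{qq},
$$
\|[P,w]\|\leq3\,\big\|P_1[q_{12},q_{23}]P_1\big\|\leq9\epsilon\leq\nu/8 .
$$
This is (c). Note that the bound involves $\epsilon$, and not the larger constant $\beta$ that defines $U$. This gain is the reason for adding two blocks at a time.

By Lemma \ref{compress}, $\Phi(y)$ is $18\epsilon$-near a projection. Also $P$ commutes with $q_{34}$, so the commutator of $\Phi(y)$ with $q_{34}$ is the restriction of $P[q_{23},q_{34}]$, which has norm at most $4\epsilon$. This gives (a).

A point within $\nu$ of $1\otimes w$ is $\nu$-near a projection, and its commutator with $q_{34}$ has norm at most $2\epsilon+2\nu\leq\beta$. This gives (b). So we obtain a compact operator $L$ with $\tau_y\circ L=\tau_{\Phi(y)}$.

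For $n\geq\ell$, let $y^{(n)}\in\End(G_n\otimes W)$ be the restriction of
$$
P_{[1,n]}\,P_{[n-\ell+1,n+\ell]}\,P_{[1,n]} .
$$
By Lemma \ref{overlap}, this operator is within $\epsilon$ of $P_{[1,n+\ell]}$. It is self-adjoint and is the identity on $G_{n+\ell}$. So $\chi(y^{(n)})$ is exactly the projection onto $G_{n+\ell}$. Line \eqref{qq} shows that $y^{(n)}$ also satisfies the second condition defining $U$, so $y^{(n)}\in U$.

At the point $y^{(n)}$, then, $P_1$ is the projection onto $G_{n+\ell}$, and $P_1q_{12}P_1$ is $y^{(n+\ell)}\oplus0$. Hence $P$ is the projection onto $G_{n+2\ell}$, and
$$
\Phi(y^{(n)})=y^{(n+2\ell)} .
$$
Take $f=1$ and $\tau=\tau_{y^{(n)}}$. Then $\tau(L^mf)=\dim G_{n+2\ell m}$, as required.
\end{proof}

\section{Main theorems}\label{main sec}

We now assemble the results of the previous sections.

\subsection{Trace class morphisms and duality}

\begin{proof}[Proof of Theorem \ref{main}]
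By Bott periodicity, the identity of $C_0(\R)$ is trace class, and tensor products of trace class elements are trace class. Passing to the suspension, we may therefore assume that $i=0$.

Let $A'$ be the unitization of $C_0(\R^2)\otimes A$, which is quasidiagonal. There are $\iota\in KK(A,A')$ and $\pi\in KK(A',A)$ with $\pi\circ\iota=1_A$. The element $T':=\iota\circ T\circ\pi$ is trace class. Moreover $\langle T^nx,z\rangle=\langle T'^n\iota x,z\circ\pi\rangle$, and $\iota$ embeds $N_0(A)$ in $N_0(A')$, intertwining $T$ with $T'$. So we may assume that $A$ is unital and quasidiagonal. Let $\OO$, $L$ and $f_z$ be as in Proposition \ref{kk prop}.

For (i), let $Q$ be the polynomial that Lemma \ref{borel} attaches to $L$. Given $x\in K_0(A)$, let $\tau$ be the functional attached to $Tx$. Then
$$
\sum_{n\geq0}\langle T^nx,z\rangle t^n=\langle x,z\rangle+t\sum_{m\geq0}\tau(L^mf_z)t^m .
$$
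The coefficients are integers, so multiplying by $Q$ gives a polynomial.

For (ii), let $\OO_1$ be the closed span of all the elements $L^mf_z$. The restriction $L_1$ of $L$ to $\OO_1$ is compact. Let $x\in N_0(A)\otimes\C$ satisfy $Tx=\lambda x$. As $x=\lambda^{-1}Tx$, Proposition \ref{kk prop} gives a bounded functional $\phi_x$ on $\OO_1$ with
$$
\phi_x(L^mf_z)=\langle T^mx,z\rangle=\lambda^m\langle x,z\rangle\quad\text{for all }m\text{ and }z .
$$
This formula determines $\phi_x$. It shows that $\phi_x$ depends linearly on $x$, and that $L_1^*\phi_x=\lambda\phi_x$.

If $\phi_x=0$, then $x$ pairs to zero with every $z$. This forces $x=0$, because integer vectors that are linearly independent over $\Q$ remain so over $\C$. So the $\lambda$-eigenspace of $T$ embeds in the $\lambda$-eigenspace of the compact operator $L_1^*$, which is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual cor}]
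Apply Theorem \ref{main}(ii) with $T=1_A$ and $\lambda=1$. It shows that the torsion-free group $N_i(A)$ has finite rank. Hence finitely many classes in $K^i(A)$ separate its elements, and so embed it in a finitely generated free abelian group. This proves (i).

By (i), the pairing between $K_0(A)$ and $K^0(A)$ has finite rank $k$. Choose $x_j\in K_0(A)$, $z_j\in K^0(A)$ and $m\geq1$ with $\langle x_i,z_j\rangle=m\delta_{ij}$ for $1\leq i,j\leq k$. Then
$$
m\langle x,z\rangle=\sum_{j}\langle x_j,z\rangle\langle x,z_j\rangle\quad\text{for all }x\in K_0(A)\text{ and }z\in K^0(A).
$$
Put $b_j:=(z_j\otimes1_B)_*\zeta$. For $z'\in K^0(B)$, apply the formula above to $x=(1_A\otimes z')_*\zeta$. We get $m\langle\zeta,z\times z'\rangle=\sum_j\langle x_j,z\rangle\langle b_j,z'\rangle$, which is (ii).
\end{proof}

\subsection{Gapped chains}

\begin{proof}[Proof of Theorem \ref{chain the}]
By Proposition \ref{chain prop} and Lemma \ref{borel}, the series $g_n(t):=\sum_mZ_{n+2\ell m}t^m$ is rational for each $n\geq\ell$. Up to a polynomial, $\sum_nZ_nt^n$ equals $\sum_{n=\ell}^{3\ell-1}t^ng_n(t^{2\ell})$.
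\end{proof}

\begin{proof}[Proof of Corollary \ref{growth cor}]
The limit exists because $Z_{k+l}\leq Z_kZ_l$. If $\lambda=0$, the sequence is eventually zero. Otherwise, write $\sum_nZ_nt^n=G/G'$ as in Fatou's theorem. The radius of convergence is $1/\lambda$. As the coefficients are nonnegative, Pringsheim's theorem shows that $1/\lambda$ is a root of $G'$. Since $G'(0)=1$, the number $\lambda$ is an algebraic integer. The reciprocals of its conjugates are also roots of $G'$, and so have modulus at least $1/\lambda$. If $\lambda\leq1$, there are no poles in the open unit disc, and partial fractions give the polynomial bound.
\end{proof}

\appendix

\section{Examples}\label{app}

The two examples here place the theorems in the context of the UCT. Neither is used above.

\subsection{Edge algebras}\label{edge}

Keep the notation of Section \ref{chain sec}, and write $P_k:=P_{[1,k]}$. Call a sequence $(b_k)\in\prod_k\End(G_k)$ \emph{local} if there are $j$ and $x\in\End(V^{\otimes j})$ such that $b_k=P_k(1\otimes x)P_k$ for all $k\geq j$. The \emph{edge algebra} $\E$ is the closure of the set of local sequences.

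\begin{proposition}
The edge algebra of a gapped chain is a separable, unital, nuclear $C^*$-algebra.
\end{proposition}

\begin{proof}
The local sequences form a separable, unital, self-adjoint subspace. Let $b$ and $b'$ be local, defined by operators $x$ and $x'$ on the last $j$ sites. Given $\epsilon'>0$, Lemma \ref{overlap} provides $m$ such that
$$
P_k\approx_{\epsilon'}P_{[k-m+1,k]}P_{[1,k-j]}\quad\text{for all }k\geq m .
$$
The projection $P_{[1,k-j]}$ commutes with $x'$ and dominates $P_k$. So for $k\geq m$, the product $b_kb'_k=P_kxP_kx'P_k$ is within $\epsilon'\|x\|\|x'\|$ of $P_kxP_{[k-m+1,k]}x'P_k$. Thus $bb'$ is a limit of local sequences, and $\E$ is a $C^*$-algebra.

Restriction defines a $*$-homomorphism $\E\to\bigoplus_{k\leq m}\End(G_k)$. In the other direction, extend a finite sequence by setting $b_k:=P_k(1\otimes b_m)P_k$ for $k>m$. This map is unital and completely positive. The composition of the two maps fixes any given local sequence once $m$ is large. Hence $\E$ is nuclear.
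\end{proof}

Let $\E'$ be the edge algebra defined using the first sites in place of the last. Expand $q\in\End(W)\otimes\End(W)$ as a sum of elementary tensors. This gives a self-adjoint element $a\in\E\otimes\E'$ whose value at $(k,l)$ is the compression of $q$ to $G_k\otimes G_l$ if $k,l\geq\ell$, and is zero otherwise. By Lemma \ref{overlap}, applied twice, that compression is within $2\epsilon$ of $P_{k+l}$. So $\chi(a)$ is a projection, and its pairing with the product of the representations on $G_k$ and $G_l$ is $Z_{k+l}$ for $k,l\geq\ell$.

If $\E$ satisfies the UCT, then the form \eqref{form} for $\zeta=[\chi(a)]$ has finite rank. So the Hankel matrix $(Z_{k+l})$ has finite rank. By Kronecker's criterion, this is equivalent to the conclusion of Theorem \ref{chain the}. That theorem therefore verifies a prediction of the UCT for a class of nuclear $C^*$-algebras that come with no evident Cartan subalgebra or decomposition.

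\subsection{Property (T)}\label{kazhdan}

The following standard example shows that the form \eqref{form} can have infinite rank. Let $\Gamma=SL_3(\Z)$, and let $\pi_1,\pi_2,\dots$ be pairwise inequivalent finite-dimensional irreducible unitary representations of $\Gamma$. As $\Gamma$ has property (T), there is a projection in the full group $C^*$-algebra $C^*(\Gamma)$ that acts in every representation as the projection onto the invariant vectors. Let $\zeta\in K_0(C^*(\Gamma)\otimes C^*(\Gamma))$ be the class of its image under $g\mapsto g\otimes g$. By Schur's lemma,
$$
\langle\zeta,[\pi_k]\times[\overline{\pi_l}]\rangle=\delta_{kl}.
$$
So the conclusion of Corollary \ref{dual cor}(ii) fails for general separable $C^*$-algebras.

\end{document}
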